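# The Freiman–Pigarev inequalities are not sharp

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freiman and Pigarev proved in 1973 that $|A+A|^{3/4}\le |A-A|\le |A+A|^{4/3}$. We show that both exponents can be improved, in every abelian group. We also show that neither constant in the entropic doubling–difference inequality is optimal, which answers a question of Abbe–Li–Madiman and Makkuva–Wu. In the other direction, we beat the 1999 construction of Hennecart, Robert and Yudin.

## 1. Introduction

### Sets

Freiman and Pigarev [FP] proved that
$$|A-A|\le |A+A|^{4/3}\qquad\text{and}\qquad |A+A|\le |A-A|^{4/3}.$$
Hennecart, Robert and Yudin [HRY] showed that the exponent in the first inequality cannot be less than $\log(1+\sqrt2)/\log 2=1.27155\ldots$. To my knowledge none of these bounds has been improved, and it was open whether $4/3$ is optimal in either inequality. See [R3], [CPS] and [GGTW] for recent accounts. We prove that it is optimal in neither.

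**Theorem 1.** Every finite nonempty subset $A$ of an abelian group satisfies
$$|A-A|\le |A+A|^{\frac43-\frac1{4728}}\qquad\text{and}\qquad |A+A|\le |A-A|^{\frac43-\frac1{2028}}.$$

The known lower bound is not the true exponent either.

**Theorem 2.** There is a finite set $A\subset\mathbb Z$ with $|A-A|>|A+A|^{1.2718}$.

### Entropy

Let $X,X^*$ be independent and identically distributed, with finite support in an abelian group. Put $\Delta_\pm=H(X\pm X^*)-H(X)$. The doubling–difference inequality states that $\Delta_-\le2\Delta_+$ and $\Delta_+\le 2\Delta_-$ (see [T], [KM]). Whether these constants are best possible was left open in [ALM, §2.3] and [MW, §2].

The analogous inequalities between $|A+A|/|A|$ and $|A-A|/|A|$ both have optimal exponent $2$, one by [HRY] and the other by a 2026 theorem of Lin and Li [LL]. For entropy the answer is the opposite.

**Theorem 3.** We have $\Delta_-\le\frac{29}{15}\Delta_+$ and $\Delta_+\le\frac{13}{7}\Delta_-$.

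### Two different summands

The known bounds here are Ruzsa's $|A-B|\le|A+B|^{3/2}$ (see [R1]) and, for independent $X,Y$, the inequality $H(X-Y)\le 3H(X+Y)-H(X)-H(Y)$ [T]. We improve both.

**Theorem 4.** Let $(X,Y)$ be any finitely supported pair in an abelian group. Let $\tilde X,\tilde Y$ be independent, with the laws of $X$ and $Y$ respectively. Then
$$H(X-Y)\le \tfrac{11}4H(\tilde X+\tilde Y)-\tfrac78\big(H(X)+H(Y)\big).$$
Consequently $|A-B|\le|A+B|^{22/15}$ for all finite sets $A,B$.

Gyarmati, Hennecart and Ruzsa [GHR] studied the supremum $\theta$ of the exponents $t$ with the following property. For each $K>1$ there are $c(K)>0$ and finite sets $A,B\subset\mathbb Z$, with $|A|$ arbitrarily large, such that $|A+B|\le K|A|$ and $|A-B|\ge c(K)|A+B|^t$. They proved $\theta\le4/3$. The best lower bound I know of in a paper is Zheng's $1.173077$ [Z].

**Corollary 5.** We have $1.2137<\theta\le 29/22=1.3181\ldots$.

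These results settle whether the classical constants are sharp. They do not determine the optimal constants, and I have not tried to optimize the numerical values.

### Method

The starting point is the idea of Lemm's paper [L] on the Kakeya sums-differences problem. Following Ruzsa [R2], one replaces cardinalities by entropies, and then exploits the freedom to use non-uniform measures.

Theorem 2 uses this idea as Lemm does. It converts a non-uniform measure into a set by taking a type class, and then adds a random hashing step.

The upper bounds use the idea in reverse. From a hypothetical extremal set we build a non-uniform measure on configurations of its elements, and show that the resulting entropies are inconsistent. The measure is built from conditionally independent copies, a device found in [ZY], [KT] and [T]. Farnamfar [Fa], following Tomar, recently used such copies on the Kakeya sums-differences problem itself.

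## 2. Tools

All random variables have finite support, and logarithms are natural. We write $U\sim V$ for equality in law. We use submodularity of entropy in the following form.

**(S)** If each of $U_1,U_2$ determines $W$, and the pair $(U_1,U_2)$ determines $T$, then
$$H(W)+H(T)\le H(U_1)+H(U_2).$$

A *copy of $U$ over $V$* is a new variable $U'$ such that $(U',V)\sim(U,V)$ and, given $V$, the variable $U'$ is independent of all variables defined earlier. It satisfies
$$H(U,U',V)=2H(U,V)-H(V).$$

We need two standard entropy inequalities. If $Z$ is independent of the pair $(X,Y)$, then
$$H(X-Y)+H(Z)\le H(Z+X,Z+Y)\le H(Z+X)+H(Z+Y).\tag{T}$$
If $X,Y,Z$ are independent, then
$$H(Z+X+Y)+H(Z)\le H(Z+X)+H(Z+Y).\tag{KV}$$
The latter is the Kaimanovich–Vershik inequality. It is (S) applied to $(Z+X,Y)$ and $(Z+Y,X)$.

Finally, Ruzsa's inequalities $|A||B-C|\le|A-B||A-C|$ and $|A||B+C|\le|A+B||A+C|$ (see [R1]), with $B=C=-A$, give
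$$|A||A-A|\le|A+A|^2,\qquad |A||A+A|\le|A-A|^2.\tag{R}$$

## 3. Proof of Theorem 1

### 3.1 Normalization

Let $B$ be either $A$ or $-A$. Put
$$\sigma=\log|A+B|,\quad D=\log|A-B|,\quad k=D-\sigma,\quad \varepsilon=4\sigma-3D,\quad a=2\sigma-D.$$
Then
$$a=2k+\varepsilon,\qquad \sigma=3k+\varepsilon,\qquad D=4k+\varepsilon .$$
By (R), $\log|A|\le a$. So a variable with values in $A$ or in $B$ has entropy at most $a$, and a variable with values in $A+B$ has entropy at most $\sigma$. We use these two bounds throughout.

We shall prove that
$$k\le225\,\varepsilon\ \text{ if }B=-A,\qquad k\le525\,\varepsilon\ \text{ if }B=A.\tag{1}$$
These say that $676D\le901\sigma$ and $1576D\le2101\sigma$ respectively, which is Theorem 1.

On a first reading it helps to set $\varepsilon=0$ and $k=1$, and to look for a contradiction. We define a mutual information $\mu$. Lemma 6 then shows that $\mu\ge1/16$, while §3.4 and §3.5 show that $\mu=0$.

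### 3.2 The configuration

For each element of $A-B$ fix one representation $x-y$ with $(x,y)\in A\times B$. Call a random pair *good* if it is uniformly distributed on the chosen pairs. A good pair has entropy $D$ and **is determined by its difference**. Its marginals need not be uniform. Call their entropies $\alpha$ and $\beta$, so that $\alpha,\beta\le a$.

Let $(X,Y)$ be good and put $S=X+Y$. Make three copies in turn:

1. $P$ is a copy of $X$ over $Y$.
2. $Q$ is a copy of $Y$ over $(X,P)$.
3. $(X',Y')$ is a copy of $(X,Y)$ over $(S,P,Q)$.

Then $X'+Y'=S$, and the following pairs are all good:
$$(X,Y),\ (X',Y'),\ (P,Y),\ (P,Y'),\ (X,Q),\ (X',Q),\ (P,Q).$$
Let $\Omega=(X,Y,X',Y')$. Any three entries of $\Omega$ determine the fourth. Put
$$\omega=H(\Omega),\qquad N=H(\Omega,P,Q).$$

The three copy steps give, in turn,
$$H(X,Y,P)=2D-\beta,\qquad H(X,Y,P,Q)\ge4D-4a=8k,\qquad N\ge16k-H(S)-D.$$
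Also $N\le\omega+D$, and (S) gives $\omega\le2D-H(S)$. Hence
$$N\ge9k-2\varepsilon,\qquad \omega\ge5k-3\varepsilon,\qquad I(P,Q;\Omega)=D+\omega-N\le4\varepsilon.\tag{2}$$

Define
$$U=X-X'=Y'-Y,\qquad V=X-Y'=X'-Y,$$
$$u=H(X,X')+H(Y,Y'),\qquad v=H(X,Y')=H(X',Y).$$
The two expressions for $v$ agree because $(X,Y)$ and $(X',Y')$ are exchangeable.

By (S), $H(U)+\omega\le u$ and $H(V)+\omega\le2v$. Since $U+V=X-Y$, the pair $(U,V)$ determines $(X,Y)$, and then $\Omega$. So $\omega\le H(U)+H(V)$. Therefore
$$H(U)\ge2\omega-2v,\qquad u\ge3\omega-2v.\tag{3}$$

Finally, put
$$T=X+Q,\qquad \mu=I(U;T).$$
Since $U$ is a function of $(Y,Y')$,
$$\mu\le\sigma-H(X+Q\mid Y,Y').\tag{4}$$

### 3.3 A lower bound for $\mu$

**Lemma 6.** We have $17k\le4v+25\varepsilon+16\mu$.

*Proof.* The variable $T'=T-U=X'+Q$ has the same law as $T$. So we may adjoin $G$ with $(T',G)\sim(T,U)$, independent of all earlier variables given $T'$. Then
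$$H(G)=H(U),\qquad I(G;\Omega,P,Q)=\mu.$$
Put $Z=U+G$. The variable $T-Z=T'-G$ takes values in $A+B$, and
$$I(Z;T)\le I(U;T)+I(G;T\mid U)\le2\mu.$$

*Step 1: an upper bound for $H(Z)$.* Let $(X_0,Y_0)$ be a copy of $(X,Q)$ over $T$. It is a good pair with sum $T$, and
$$H(X_0,Y_0,Z)\ge D+H(Z)-2\mu.$$
Apply (S) to $(X_0,Z)$ and $(T-Z,Y_0)$, each of which determines $X_0-Z$. This gives
$$H(X_0-Z)\le (a+H(Z))+(\sigma+a)-(D+H(Z)-2\mu)=\sigma+\varepsilon+2\mu.$$
The same bound holds for $H(Y_0-Z)$. Together, $X_0-Z$ and $Y_0-Z$ determine $X_0-Y_0$, and hence $(X_0,Y_0,Z)$. Thus $D+H(Z)-2\mu\le2\sigma+2\varepsilon+4\mu$, that is,
$$H(Z)\le2k+3\varepsilon+6\mu.\tag{5}$$

*Step 2: a lower bound for $H(Z)$.* We have $X+G=X'+Z$. Apply (S) to $(X,G)$ and $(X',Z)$, and use $H(X,X',G)\ge H(X,X')+H(G)-\mu$. This gives
$$H(X+G)\le2a+H(Z)-H(X,X')+\mu.$$
In the same way, $Y-G=Y'-Z$ gives
$$H(Y-G)\le2a+H(Z)-H(Y,Y')+\mu.$$
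Now apply (S) to $(X+G,Y)$ and $(Y-G,X)$, and insert these two bounds:
$$H(X-Y+G)+H(X,Y,G)\le6a+2H(Z)-u+2\mu.$$
The first term on the left is at least $H(X-Y\mid G)\ge D-\mu$. The second is at least $D+H(U)-\mu$. With (5) we obtain
$$H(U)+u\le6a-2D+2H(Z)+4\mu\le8k+10\varepsilon+16\mu.$$
On the other hand, (3) and (2) give $H(U)+u\ge5\omega-4v\ge25k-15\varepsilon-4v$. The lemma follows. ∎

### 3.4 The case $B=-A$

Here $X-P$ and $X'-P$ take values in $A-A=A+B$. Write $C=(Y,Y')$.

Apply (S) to $(X-P,Y)$ and $(X'-P,Y')$, each of which determines $S-P$:
$$H(S-P)+H(X-P,C)\le2\sigma+2a=10k+4\varepsilon.$$
Since $(P,Y)$ is good,
$$H(S-P)\ge H(Y-P\mid X)=H(X,Y,P)-\alpha=2D-\alpha-\beta\ge4k.$$
Hence $H(X-P,C)\le6k+4\varepsilon$.

Next apply (S) to $(X+Q,P,C)$ and $(X-P,Q,C)$. Each determines $(X+Q-P,C)$, and together they determine $(\Omega,P,Q)$. So
$$H(X+Q-P,C)+N\le H(X+Q,C)+H(X-P,C)+2a.$$
Since $(P,Q)$ is good, (2) gives
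$$H(X+Q-P\mid C)\ge H(P,Q\mid\Omega)\ge D-4\varepsilon=4k-3\varepsilon.$$
Therefore
$$H(X+Q\mid C)\ge(4k-3\varepsilon)+(9k-2\varepsilon)-(6k+4\varepsilon)-(4k+2\varepsilon)=3k-11\varepsilon.$$
By (4), $\mu\le12\varepsilon$. Since $v\le2a=4k+2\varepsilon$, Lemma 6 gives $k\le33\varepsilon+16\mu\le225\varepsilon$.

### 3.5 The case $B=A$

Now the sum of any two of the six variables $X,Y,X',Y',P,Q$ has entropy at most $\sigma$.

Let $C$ be either $(X',Y)$ or $(Y,Y')$. Together, $(X+P,C)$ and $(X+Q,C)$ determine $P-Q$, hence $(P,Q)$, hence $X$ and $\Omega$. So (S) gives
$$H(X+P,C)+H(X+Q,C)\ge N+H(C).\tag{6}$$

By (2), $H(P\mid\Omega)\ge\alpha-4\varepsilon$ and $H(Q\mid\Omega)\ge\beta-4\varepsilon$. The pairs $(X',Q)$, $(P,Y)$ and $(P,Y')$ are good, so
$$\begin{aligned}
H(U+Q)&\ge H(Q-X'\mid X)=H(X',Q\mid X)\ge H(X,X')-\alpha+\beta-4\varepsilon,\\
H(U+P)&\ge H(P-Y\mid Y')=H(Y,P\mid Y')\ge H(Y,Y')-\beta+\alpha-4\varepsilon,\\
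H(V+P)&\ge H(P-Y'\mid X)=H(Y',P\mid X)\ge v-4\varepsilon.
\end{aligned}\tag{7}$$

*A lower bound for $v$.* For $R\in\{P,Q\}$ we have $U+R=(X+R)-X'=(Y'+R)-Y$. Applying (S) to $(X+R,X')$ and $(Y'+R,Y)$ gives
$$H(U+R)+H(X+R,X',Y)\le10k+4\varepsilon.$$
Add the two instances. By (7), and by (6) with $C=(X',Y)$,
$$(u-8\varepsilon)+(N+v)\le20k+8\varepsilon.$$
So $u+v\le11k+18\varepsilon$. But (3) and (2) give $u+2v\ge15k-9\varepsilon$. Hence
$$v\ge4k-27\varepsilon.\tag{8}$$

*An upper bound for $\mu$.* We have $V+P=(X+P)-Y'=(X'+P)-Y$. Applying (S) to $(X+P,Y')$ and $(X'+P,Y)$ gives
$$H(V+P)+H(X+P,Y,Y')\le10k+4\varepsilon.$$
By (7), $H(X+P,Y,Y')\le10k+8\varepsilon-v$. Then (6) with $C=(Y,Y')$ and (2) give $H(X+Q\mid Y,Y')\ge v-k-10\varepsilon$. By (4),
$$\mu\le4k+11\varepsilon-v.$$

Substituting this in Lemma 6 gives $12v\le47k+201\varepsilon$. By (8), $12v\ge48k-324\varepsilon$. Thus $k\le525\varepsilon$. This proves (1), and with it Theorem 1. ∎

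## 4. Proof of Theorem 2

It suffices to find $A\subset\mathbb Z^n$, because a suitable homomorphism $\mathbb Z^n\to\mathbb Z$ is injective on both $A+A$ and $A-A$. We start from the simplex used in [HRY],
$$\Sigma=\Big\{x\in\mathbb Z_{\ge0}^n:\ \sum_i x_i\le n/2\Big\},\qquad |\Sigma+\Sigma|\le\binom{2n}{n}\le4^n.$$
We select differences that have many representations, and then cut $\Sigma$ by a random congruence.

**The differences.** Put $\rho=0.0015$, $m=1-2\rho$ and $\tau=(\sqrt{1+m^2}-1)/m$. The probability measure $\nu(j)=\frac{1-\tau}{1+\tau}\tau^{|j|}$ on $\mathbb Z$ has $\sum_j|j|\nu(j)=m$. Its entropy is
$$F=\operatorname{arsinh}m+m\operatorname{arsinh}(1/m)>1.76009.$$
Let $n$ be a large multiple of $2000$. Let $\mathcal D$ be the set of $d\in\mathbb Z^n$ having exactly $\lfloor n\nu(j)\rfloor$ coordinates equal to $j$, for each $j\neq0$. Only $O(\log n)$ values of $j$ occur, so Stirling's formula gives $|\mathcal D|=e^{Fn+o(n)}$.

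Let $\mathcal Z$ be the set of $0/1$ vectors with exactly $\rho n$ ones. Then $|\mathcal Z|=e^{bn+o(n)}$, where
$$b=-\rho\log\rho-(1-\rho)\log(1-\rho)=0.011252\ldots$$
For $d\in\mathcal D$, the positive and negative parts $d^+,d^-$ each have coordinate sum at most $mn/2$. So for every $z\in\mathcal Z$, the points $d^++z$ and $d^-+z$ lie in $\Sigma$ and have difference $d$.

**The random set.** Choose a prime $p$ with $|\mathcal Z|/2\le p\le|\mathcal Z|$. For large $n$ we have $p>n$. Choose a homomorphism $\varphi:\mathbb Z^n\to\mathbb F_p$ and an element $t\in\mathbb F_p$, uniformly and independently. Put
$$A=\{x\in\Sigma:\varphi(x)=t\}.$$

We have $|A+A|\le M$, where $M$ is the number of $s\in\Sigma+\Sigma$ with $\varphi(s)=2t$. The points of $\Sigma+\Sigma$ are distinct modulo $p$, so these events are pairwise independent, each with probability $1/p$. Since $4^n/p\ge1$, it follows that $\mathbb EM^2\le2(4^n/p)^2$.

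Fix $d\in\mathcal D$ and condition on the event $\varphi(d)=0$, which has probability $1/p$. The vector $d$ has a coordinate equal to $1$ and another equal to $2$. For distinct $z,z'\in\mathcal Z$, the vector $z-z'$ is nonzero with coordinates in $\{0,\pm1\}$. So $d$ and $z-z'$ are linearly independent modulo $p$.

Consequently the events $\varphi(d^++z)=t$, for $z\in\mathcal Z$, are conditionally pairwise independent, each with probability $1/p$. Since $|\mathcal Z|\ge p$, the second moment method shows that at least one of them occurs with probability at least $1/2$. In that case $d\in A-A$. Hence $\mathbb E|A-A|\ge|\mathcal D|/(2p)$.

**Conclusion.** Suppose that $|A-A|\le|A+A|^c$ always holds, with $c=1.2718$. Then
$$\frac{|\mathcal D|}{2p}\le\mathbb EM^c\le(\mathbb EM^2)^{c/2}\le2\Big(\frac{4^n}{p}\Big)^c.$$
Taking logarithms and letting $n\to\infty$ gives
$$c\ge\frac{F-b}{\log4-b}>\frac{1.76009-0.01125}{1.386295-0.01125}>1.2718,$$
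a contradiction. ∎

## 5. Proof of Theorem 3

Let $Y$ be independent of $X$. In *Case 1* take $Y\sim X$, and in *Case 2* take $Y\sim-X$. Write
$$H(X)=H(Y)=\alpha,\qquad H(X+Y)=\alpha+k,\qquad H(X-Y)=\alpha+\Delta.$$
We must show that $15\Delta\le29k$ in Case 1, and that $7\Delta\le13k$ in Case 2.

Let $(X',Y')$ be a copy of $(X,Y)$ over $S=X+Y$. Define $\Omega,\omega,U,V,u,v$ as in §3.2. Now $\omega=3\alpha-k$. As before, $H(U)+\omega\le u$ and $H(V)+\omega\le2v$. Since $U+V=X-Y$,
$$H(U)+H(V)\ge H(X-Y)+H(U\mid X,Y)=(\alpha+\Delta)+(\omega-2\alpha).$$
Combining these three inequalities gives
$$I(X;X')+I(Y;Y')+2I(X';Y)\le3k-\Delta.$$

Put $\iota=I(X;X')$. In Case 1, the law of $(X,Y)$ given $S$ is invariant under exchanging the coordinates, so all three mutual informations equal $\iota$. In Case 2, $(X,Y)\sim(-Y,-X)$, so $I(Y;Y')=\iota$. Thus
$$4\iota\le3k-\Delta\ \text{ in Case 1},\qquad 2\iota\le3k-\Delta\ \text{ in Case 2}.\tag{9}$$

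Put $C=(X',Y)$ in Case 1 and $C=(Y,Y')$ in Case 2. In both cases $H(C)=2\alpha-\iota$ and $H(X,C)=\omega$. Let $R,R'$ have the law of $Y$, with $R,R',\Omega$ independent. Then
$$2H(X+R\mid C)\ge H(X\mid C)+\alpha+\Delta.$$
In Case 1 this is (T) applied conditionally on $C$, since $H(R-R')=\alpha+\Delta$. In Case 2 it is (KV) applied conditionally on $C$, since $H(X+R+R'\mid C)\ge H(R+R')=\alpha+\Delta$. It follows that
$$H(X+R,C)\ge3\alpha+\tfrac12(\Delta-k-\iota).\tag{10}$$

*Case 1.* Applying (S) to $(X+R,X')$ and $(Y'+R,Y)$ gives
$$H(U+R)+H(X+R,C)\le4\alpha+2k.$$
Also $H(U+R)\ge H(R-X'\mid X)\ge\alpha+\Delta-\iota$. With (10), this gives $3\Delta\le5k+3\iota$. By (9), $15\Delta\le29k$.

*Case 2.* Applying (S) to $(X+R,Y)$ and $(X'+R,Y')$ gives
$$H(S+R)+H(X+R,C)\le4\alpha+2k.$$
Also $H(S+R)\ge H(Y+R)=\alpha+\Delta$. With (10), this gives $3\Delta\le5k+\iota$. By (9), $7\Delta\le13k$. ∎

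## 6. Two different summands

### Proof of Theorem 4

Let $f(i,j)$ be the entropy of a sum of $i$ variables with the law of $X$ and $j$ variables with the law of $Y$, all independent. Put $h_{ij}=\frac12(f(i,j)+f(j,i))$ and $d=H(X-Y)$.

By (T), $d+f(i,j)\le f(i+1,j)+f(i,j+1)$. Hence
$$d+h_{10}\le h_{20}+h_{11},\qquad d+h_{22}\le2h_{23}.$$
By (KV), the increment $h_{i,j+1}-h_{ij}$ is non-increasing in $j$. With $\eta=h_{21}-h_{20}$, this gives
$$h_{23}-h_{22}\le h_{22}-h_{21}\le\eta,\qquad h_{21}=h_{12}\le2h_{11}-h_{10}.$$
Therefore
$$d\le h_{22}+2\eta\le h_{21}+3\eta=4h_{21}-3h_{20}\le4(2h_{11}-h_{10})-3(d+h_{10}-h_{11}).$$
So $4d\le11h_{11}-7h_{10}$, which is the entropy inequality.

For nonempty sets $A,B$, take a random pair $(X,Y)\in A\times B$ with $X-Y$ uniform on $A-B$. Then $d=\log|A-B|\le2h_{10}$ and $h_{11}\le\log|A+B|$. Hence $\frac{15}2\log|A-B|\le11\log|A+B|$. ∎

### Proof of Corollary 5

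*Upper bound.* Suppose $|A+B|\le K|A|$, and translate $B$ so that $0\in B$. Write $jW$ for the $j$-fold sumset of $W$. Fix an integer $m\ge1$ and put $W_t=5^t(B-B)$. The Plünnecke–Ruzsa inequality $|iB-jB|\le K^{i+j}|A|$ (see [R1]) gives
$$|W_m|\le M:=K^{2\cdot5^m}|A|.$$
So for some $t<m$, the symmetric set $W=W_t$ satisfies $|5W|\le M^{1/m}|W|$.

Choose a maximal family of points $x_i\in A$ for which the sets $x_i+W$ are disjoint. Partition $A$ into sets $A_i\subset x_i+2W$. Then $A_i\pm B\subset x_i+3W$. If $y\in x_i+3W$, then $x_i+W\subset y+4W$. So each $y$ lies in at most $M^{1/m}$ of the sets $A_i+B$.

By Theorem 4,
$$|A_i-B|\le\min\big(|A_i+B|^{22/15},M\big)\le|A_i+B|\,M^{7/22}.$$
Summing over $i$ gives
$$|A-B|\le M^{7/22+1/m}|A+B|=O_{K,m}\big(|A+B|^{29/22+1/m}\big).$$
As $m$ is arbitrary, $\theta\le29/22$.

*Lower bound.* Let $\gamma$ be the infimum of $\log|A+A|/\log|A-A|$ over finite $A\subset\mathbb Z$ with $|A|\ge2$. Ruzsa [R3, Theorem 2.1] proved that, as $q\to\infty$, there are subsets of $\mathbb Z/q\mathbb Z$ whose difference set is the whole group and whose sumset has size $q^{\gamma+o(1)}$. Theorem 2 gives $\gamma<1/1.2718$.

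Lift such a set to a set of integers $B\subset[0,q)$. Then $|B-B|\ge q$ and $|B+B|\le q^{\gamma+o(1)}$. Fix an integer $L\ge2/(K-1)$, put $r=\lfloor q/|B+B|\rfloor$, and let
$$A=\{0,1,\dots,Lq-1\}\ \cup\ \bigcup_{j=1}^r\big(B+(L+2j)q\big).$$
This padding by an interval follows [GHR]. We have $|A+B|\le(L+2)q\le K|A|$ and $|A-B|\ge rq\ge q^{2-\gamma-o(1)}$. Hence $\theta\ge2-\gamma>1.2137$. ∎

Most of this last gain comes from combining known results: the same argument, with [HRY] in place of Theorem 2, already gives $\theta>1.2135$.

## References

[ALM] E. Abbe, J. Li, M. Madiman, *Entropies of weighted sums in cyclic groups and an application to polar codes*, arXiv:1512.00135.

[CPS] J. Cutler, L. Pebody, A. Sarkar, *Sums, differences and dilates*, arXiv:2402.18297.

[Fa] A. Farnamfar, *A new record for the Katz–Tao sum–difference exponent*, arXiv:2611.19594.

[FP] G. A. Freiman, V. P. Pigarev, *The relation between the invariants R and T* (Russian), Kalinin. Gos. Univ., 1973, 172–174.

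[GGTW] B. Georgiev, J. Gómez-Serrano, T. Tao, A. Z. Wagner, *Mathematical exploration and discovery at scale*, arXiv:2511.02864.

[GHR] K. Gyarmati, F. Hennecart, I. Z. Ruzsa, *Sums and differences of finite sets*, Funct. Approx. Comment. Math. 37 (2007), 175–186.

[HRY] F. Hennecart, G. Robert, A. Yudin, *On the number of sums and differences*, Astérisque 258 (1999), 173–178.

[KM] I. Kontoyiannis, M. Madiman, *Sumset and inverse sumset inequalities for differential entropy and mutual information*, arXiv:1206.0489.

[KT] N. H. Katz, T. Tao, *Bounds on arithmetic projections, and applications to the Kakeya conjecture*, Math. Res. Lett. 6 (1999), 625–630.

[L] M. Lemm, *New counterexamples for sums-differences*, arXiv:1404.3745.

[LL] H. Lin, S. Li, *Settling the optimal exponent relating sumsets and difference sets*, arXiv:2607.27199.

[MW] A. V. Makkuva, Y. Wu, *Equivalence of additive-combinatorial linear inequalities for Shannon entropy and differential entropy*, arXiv:1601.07498.

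[R1] I. Z. Ruzsa, *Sumsets and structure*, in Combinatorial Number Theory and Additive Group Theory, Birkhäuser, 2009.

[R2] I. Z. Ruzsa, *Sumsets and entropy*, Random Structures Algorithms 34 (2009), 1–10.

[R3] I. Z. Ruzsa, *More differences than multiple sums*, arXiv:1601.04146.

[T] T. Tao, *Sumset and inverse sumset theory for Shannon entropy*, Combin. Probab. Comput. 19 (2010), 603–639.

[Z] F. Zheng, *Sums and differences of sets: a further improvement over AlphaEvolve*, arXiv:2506.01896.

[ZY] Z. Zhang, R. W. Yeung, *On characterization of entropy function via information inequalities*, IEEE Trans. Inform. Theory 44 (1998), 1440–1452.
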